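\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\Ivan}{Ivan\v si\'c}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}

\title{Five tori from two pentagons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Martelli described \Ivan's link of five tori in $S^4$ and listed nine properties that make it resemble the Borromean rings. We give a short proof of eight of them, with no pictures and no computer. The main tool is the coordinatewise product in $\R^5$, which maps a product of two surfaces onto $S^4$ and branches exactly over the link. The remaining property, that some Dehn surgery on the link has fundamental group $\Z^5$, is false. We disprove it and compute the correct group.
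\end{abstract}

\maketitle

\section*{Introduction}

\Ivan\ \cite{I,I2} found a link of five tori in $S^4$ whose complement is hyperbolic. Martelli \cite{M} drew it and compared it with the Borromean rings, in a theorem with nine parts. In this note we write a formula for the link and use it to simplify the proof of that theorem, correcting one part.

Manifolds and maps are smooth. Indices lie in $\Z/5$, the standard basis of $\R^5$ is $e_0,\ldots,e_4$, and $\one=(1,\ldots,1)$. Vectors are multiplied coordinatewise, and $[g,h]=ghg^{-1}h^{-1}$.

\subsection*{The \Ivan\ link}
The link $L$ is defined in \cite{M} by a film, which we must first put into words. The film is symmetric in the five coordinate hyperplanes, so it is determined by its part in the simplex $\Delta^4=S^4\cap\R^5_{\geq0}$. That part, drawn in \cite[Sections 1.2.3 and 2.3]{M}, consists of five disjoint normal quadrilaterals. The $i$-th one lies in the facet $x_i=0$ and separates the vertices $e_{i\pm1}$ from $e_{i\pm2}$. We take this as the definition of $L$.

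Here is the formula. For $\varepsilon\geq0$, let $T_0^\varepsilon$ be the set of points
\begin{equation}\label{torus:eqn}
x_0=0,\qquad x_k=c_k\sqrt{\frac{1+\varepsilon c_{3k}^2}{2+\varepsilon}}\quad(k\neq0),\qquad\text{where}\quad c_1^2+c_4^2=c_2^2+c_3^2=1.
\end{equation}
Shifting the indices of $x$ by $i$ gives $T_i^\varepsilon$. We will see that the union $L^\varepsilon$ of these five tori is isotopic to $L$ for every $\varepsilon>0$.

\subsection*{Properties of the link}
Except for point (8), the following is \cite[Theorem 1]{M}.

\begin{teo}\label{main:teo}
Let $M=S^4\setminus L$.
\begin{enumerate}
\item The sublinks of $L$ with two components are trivial, and those with three are not.
\item We have $M\cong\HH^4/\Gamma$ for a lattice $\Gamma<{\rm SO}^+(4,1)\cap{\rm GL}(5,\Z)$.
\item After an isotopy, $L$ is invariant under a group of $640$ isometries of $S^4$, which is transitive on the sets of $k$ components for each $k$.
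\item The double covering of $S^4$ branched over $L$ has geometry $\HH^2\times\HH^2$.
\item The group $\pi_1(M)$ has a presentation with five meridians $g_i$ as generators and the ten relators
$$[g_i,[g_{i+2},g_{i+3}]],\qquad[g_i,[g_{i+1}^{-1},g_{i-1}^{-1}]].$$
For each $i$, the elements $g_i$, $[g_{i+2},g_{i+3}]$, $[g_{i+1}^{-1},g_{i-1}^{-1}]$ are a basis of a peripheral $\Z^3$.
\item The Alexander ideal is generated by the products $\prod(t_i-1)^{a_i}$ in which $0\leq a_i\leq4$, $\sum a_i=8$, at most one $a_i$ is zero, and no triple $(a_{i-1},a_i,a_{i+1})$ or $(a_{i-2},a_i,a_{i+2})$ equals $(1,0,1)$. The Alexander polynomial is $1$.
\item A class $n\in H^1(M,\Z)=\Z^5$ contains a perfect circle-valued Morse function if and only if all $n_i\neq0$.
\item No Dehn surgery on $L$ has fundamental group $\Z^5$. The longitudinal surgery along the curves $[g_{i+2},g_{i+3}]$ has group
$\langle g_0,\ldots,g_4\mid[g_i,g_{i+1}],\ i\in\Z/5\rangle$.
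\item The link $L$ is isotopic to one in perfect position.
\end{enumerate}
\end{teo}

Point (8) of \cite{M} asserts that this longitudinal surgery has group $\Z^5$. So that point cannot be proved as stated, and choosing another surgery does not help. The other eight points are proved here in full.

We recall the terminology. A link of tori is \emph{trivial} if it can be isotoped to a split collection of standard tori in a 3-disc. It is in \emph{perfect position} if a linear height function is Morse on each torus, with one minimum, two saddles and one maximum. A \emph{Dehn surgery} reglues the tubular neighbourhoods of the tori, and it is \emph{longitudinal} if the new discs bound null-homologous curves. As in \cite{BM}, a \emph{circle-valued Morse function} is a map from the compact exterior $M^*$ of $L$ to $S^1$ that has non-degenerate critical points and restricts to a submersion on $\partial M^*$. It is \emph{perfect} if it has $\chi(M)=2$ critical points. Coordinates on $H^1(M,\Z)$ are dual to the meridians.

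\subsection*{The idea of the proof}
There are two regular pentagons in $\R^5$ centred at $\one$ and lying in orthogonal planes. Taking square roots of the coordinates turns them into closed surfaces $\Sigma_1,\Sigma_2$, and we study the map
$$\Sigma_1\times\Sigma_2\longrightarrow S^4,\qquad(p,q)\longmapsto pq/\sqrt5.$$
A short sign argument, Lemma \ref{sign:lemma}, shows that it is the quotient by the simultaneous sign changes of $p$ and $q$. Its branch locus is \eqref{torus:eqn}. This recognises the sphere, the link and the branched covering together, and replaces the facet-by-facet analysis of \cite{M}.

The same lemma shows that the arguments of $(p_k+\sqrt{-1}\,q_k)^2$ immerse $M$ in the 5-torus, with a Gauss map that is an open embedding. Point (7) follows. In \cite{M} that point is quoted from Battista and Martelli \cite{BM}, who construct piecewise-linear maps and then smooth them.

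The two uses of a computer in \cite{M} also disappear. The symmetries are visible in \eqref{torus:eqn}, and the non-zero minors of the Alexander matrix correspond to spanning trees.

\subsection*{Earlier work}
Several ideas come from \cite{M}: that a product of two pentagons is a Dehn filling of a right-angled hyperbolic polytope, that $L$ is a perturbation of the five quadrics $T_i^0$ and that this gives (9), and that (5) can be read from a Bestvina--Brady function \cite{BB}. We prove what we need of them. The hyperbolic polytope is that of Ratcliffe and Tschantz \cite{RT}, coloured as in \cite{BM,IMM}. Branched coverings built from coloured polytopes are treated more generally, by combinatorial methods, in \cite{E,LM}.

The surfaces $\Sigma_j$ are real moment-angle manifolds \cite{BP}. The sign argument resembles the proof that weighted central paths are unique in linear programming \cite{KMNY}. The obstruction used in (8) is due to Kirk and Livingston \cite{KL}. Beyond textbook material we quote one result, the uniqueness of the smooth structure of a simple polytope, which is stated in Section \ref{hyp:section}.

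\subsection*{Structure of the paper}
Section \ref{map:section} constructs the link and the map. Section \ref{hyp:section} proves point (2). Section \ref{geom:section} proves (3), (4), (7), (9) and half of (1). Section \ref{group:section} proves (5), (6), (8) and the other half of (1).

\section{The link as a branch locus}\label{map:section}

We check here that \eqref{torus:eqn} describes $L$, and then obtain it as the branch locus of the product map.

\subsection{Five explicit tori}
Let $E=\{\pm1\}^5$ be the group of sign changes of $\R^5$. Let $G$ be generated by $E$ and the 20 affine permutations $k\mapsto ak+b$ of the coordinates. Formula \eqref{torus:eqn} is invariant under $E$ and under $k\mapsto ak$, so $G$ permutes the sets $T_i^\varepsilon$ as the affine group permutes $\Z/5$. This action is 2-transitive.

\begin{prop}\label{link:prop}
Formula \eqref{torus:eqn} embeds $S^1\times S^1$ in $S^4$ for all $\varepsilon\geq0$. If $\varepsilon>0$, the five tori are disjoint and $L^\varepsilon$ is isotopic to $L$.
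\end{prop}
\begin{proof}
We have $|x|=1$ because $\sum c_k^2c_{3k}^2=(c_1^2+c_4^2)(c_2^2+c_3^2)=1$. With $\sigma=c_1^2-c_4^2$ and $\sigma'=c_2^2-c_3^2$, we find
$$(2+\varepsilon)(x_1^2-x_4^2)=\sigma+\tfrac\varepsilon2(\sigma-\sigma'),\qquad
(2+\varepsilon)(x_2^2-x_3^2)=\sigma'+\tfrac\varepsilon2(\sigma+\sigma').$$
This linear system is invertible. So $\sigma,\sigma'$, then the $c_k^2$, and then by \eqref{torus:eqn} the $c_k$, are smooth functions of $x$. Hence we have an embedding.

If $c_1=0$, then $(2+\varepsilon)(x_4^2-x_2^2)=c_3^2+\varepsilon c_2^2$. Using also the symmetry $k\mapsto1-k$, for $\varepsilon>0$ we get
\begin{equation}\label{apart:eqn}
x_4^2>x_2^2\ \text{ on }T_0^\varepsilon\cap\{x_1=0\},\qquad
x_2^2>x_4^2\ \text{ on }T_1^\varepsilon\cap\{x_0=0\}.
\end{equation}
So these two tori are disjoint, and by 2-transitivity so are any two.

The part $c\geq0$ of $T_0^\varepsilon$ is a normal quadrilateral separating $e_{\pm1}$ from $e_{\pm2}$. Thus $L^\varepsilon$ fits the definition of $L$, and it remains to see that the definition leaves no freedom. The edge $e_2e_4$ meets only the quadrilaterals $0$ and $1$. In the triangle $e_2e_3e_4$ they give disjoint arcs, cutting off $e_4$ and $e_2$ respectively, so their order along the edge is forced. The same holds on every edge. Two such systems of quadrilaterals can therefore be matched by an isotopy of $\Delta^4$ that moves first the corners, then the sides, then the discs. We mirror this isotopy to $S^4$.
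\end{proof}

From now on $\tau=2\cos(2\pi/5)>0$, $T_i=T_i^\tau$ and $L=L^\tau$.

\subsection{Two pentagons}
Let $\zeta=\exp(2\pi\sqrt{-1}/5)$. There is an orthogonal decomposition
$$\R^5=\R\one\oplus V_1\oplus V_2,\qquad V_j=\big\{({\rm Re}\,z\zeta^{jk})_k\ \big|\ z\in\mathbb C\big\}.$$
A non-zero vector of $V_j$ has at most one zero entry, since no two fifth roots of unity are proportional over $\R$.

\begin{lemma}\label{sign:lemma}
Let $u\in t\one+V_1$ and $v\in t\one+V_2$, with the same $t\in\R$. Let $\lambda,\mu\in\R^5_{\geq0}$ have at most two zero entries each, and none in common. If $\lambda u+\mu v=0$, then $u=v=0$.
\end{lemma}
\begin{proof}
The equation gives $u_kv_k\leq0$ for all $k$, while $\sum u_kv_k=5t^2$. So $t=0$ and $uv=0$. One of the two vectors, say $u$, has three zero entries and therefore vanishes. Then $\mu v=0$, so $v$ has three zero entries and vanishes too.
\end{proof}

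The set $\Pi_j=(\one+V_j)\cap\R^5_{\geq0}$ is a regular pentagon. Its $k$-th side, where the $k$-th coordinate vanishes, meets the sides $k\pm j$. Define
$$\Sigma_j=\{p\in\R^5\mid p^2\in\Pi_j\}.$$
Any two coordinates of $\R^5$ are affine coordinates on $\one+V_j$. So any two that include those vanishing at $p$ form a chart of $\Sigma_j$ near $p$. Thus $\Sigma_j$ is a closed connected surface. It is tiled by 32 pentagons, four at each vertex, and $\chi(\Sigma_j)=32-80+40=-8$.

Set $Y=\Sigma_1\times\Sigma_2$. For $(p,q)\in Y$ we always write $A=p^2$ and $B=q^2$. Each of $A,B$ has at most two zero entries. The surfaces
$$Z_k=\{p_k=q_k=0\}\subset Y$$
are disjoint, because no two sides $k,l$ are adjacent in both pentagons. Let $Z$ be their union. The group $E$ acts diagonally on $Y$. The action is free outside $Z$, and the stabiliser of a point of $Z_k$ is generated by the $k$-th sign change.

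\subsection{The product map}
For $m=0,1$ consider
$$H_m(p,q)=pq(p^2+q^2)^m,\qquad F_m=H_m/|H_m|\colon Y\longrightarrow S^4.$$
The vector $H_m$ has at most four zero entries, so $F_m$ is defined. By orthogonality $\sum A_kB_k=5$, so $F_0=pq/\sqrt5$. The map $F_1$ is needed only for point (7).

\begin{prop}\label{map:prop}
Each $F_m$ induces a homeomorphism $Y/E\to S^4$, and is a local diffeomorphism outside $Z$.
\end{prop}
\begin{proof}
\emph{The fibres are the orbits.} Clearly $F_m$ is $E$-invariant. Suppose that $F_m(p,q)=F_m(p',q')$, and set $\psi(a,b)=ab(a+b)^{2m}$. By homogeneity there is a $c>0$ with $\psi(A_k,B_k)=\psi(cA'_k,cB'_k)$ for all $k$. Hence
$$\lambda(A-cA')+\mu(B-cB')=0,$$
where $\lambda_k,\mu_k\geq0$ are the averages of $\partial_a\psi,\partial_b\psi$ on the segment joining these two points of the quadrant. We have $\lambda_k=0$ only if $B_k=B'_k=0$, and $\mu_k=0$ only if $A_k=A'_k=0$. If both vanish, we may replace both by $1$. Lemma \ref{sign:lemma} with $t=1-c$ gives $c=1$, $A=A'$ and $B=B'$. Then also $pq=p'q'$, and so $(p'_k,q'_k)=\pm(p_k,q_k)$ for each $k$.

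\emph{The differential is injective outside $Z$.} Let $(\dot p,\dot q)$ lie in its kernel. By homogeneity, $dH_m$ kills $(\xi,\eta)=(\dot p+tp,\dot q+tq)$ for some $t$. This reads
\begin{equation}\label{kernel:eqn}
\lambda q\xi+\mu p\eta=0,
\end{equation}
where $(\lambda,\mu)$ is $(\one,\one)$ or $(3A+B,A+3B)$, and has positive entries. Multiplying by $pq$ gives $\lambda B\,(p\xi)+\mu A\,(q\eta)=0$. Since $p\xi\in t\one+V_1$ and $q\eta\in t\one+V_2$, Lemma \ref{sign:lemma} gives $p\xi=q\eta=0$ and $t=0$. So $\xi_k=0$ if $p_k\neq0$. If $p_k=0$ then $q_k\neq0$, and $\xi_k=0$ by \eqref{kernel:eqn}. Likewise $\eta=0$.

\emph{The map is onto.} The set $F_m(Y\setminus Z)$ is open and closed in $S^4\setminus F_m(Z)$. The latter is connected, as $F_m(Z)$ is a smooth image of a compact surface.
\end{proof}

\subsection{The branch locus}
We now identify $F_0(Z)$ and check that the branching is the usual one.

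\begin{prop}\label{tube:prop}
The map $F_0$ sends each component of $Z_k$ diffeomorphically to $T_k$. For small $\delta>0$ it sends the disc bundle $N_k=\{p_k^2+q_k^2\leq\delta\}$ onto a tubular neighbourhood of $T_k$, wrapping the boundary of each disc twice around a meridian.
\end{prop}
\begin{proof}
Take $k=0$. From the definition of $V_j$ we get, for all $i$,
$$A_{i-1}+A_{i+1}-\tau A_i=B_{i-2}+B_{i+2}-\tau B_i=2-\tau.$$
So the sides $A_0=0$ and $B_0=0$ consist of the points
\begin{align*}
A&=(2-\tau)\,(0,\ c_1^2,\ 1+\tau c_1^2,\ 1+\tau c_4^2,\ c_4^2),&c_1^2+c_4^2&=1,\\
B&=(2-\tau)\,(0,\ 1+\tau c_3^2,\ c_2^2,\ c_3^2,\ 1+\tau c_2^2),&c_2^2+c_3^2&=1.
\end{align*}
Taking square roots and multiplying, we obtain \eqref{torus:eqn} on each component of $Z_0$.

Near $T_0$ use coordinates $(x_0,h,z)$, where $(h,z)\in\R\times T_0$ are collar coordinates of the radial projection of $x$ to the equator $x_0=0$. Near a component of $Z_0$ use the coordinates $(p_0,q_0,z\circ F_0)$. Then $F_0$ preserves $z$, and $h\circ F_0$ is even in each of $p_0,q_0$. So $F_0$ has the form
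$$x_0=p_0q_0/\sqrt5,\qquad h=\alpha(z)p_0^2+\beta(z)q_0^2+O\big((p_0^2+q_0^2)^2\big).$$
We claim that $\alpha\beta<0$. Given this, the quadratic part sends the circle $p_0^2+q_0^2=\delta$ twice around an ellipse enclosing the origin. For small $\delta$ the map $F_0$, which identifies antipodal points of the circle, then sends it twice around a star-shaped curve, and the proposition follows.

Suppose that $\alpha\beta\geq0$ at some point. Choose $(u_0,v_0)\neq0$ with $u_0v_0\leq0$ and $\alpha u_0+\beta v_0=0$. At that point the operator $\partial=\frac12(u_0\partial_{p_0}^2+v_0\partial_{q_0}^2)$ obeys the chain rule on functions even in $p_0$ and in $q_0$. It kills $x_0^2$, $h$ and $z$, and hence $x^2=AB/5$. So $u=\partial A\in V_1$ and $v=\partial B\in V_2$, whose initial entries are $u_0,v_0$, satisfy $Bu+Av=0$. This equation still holds if we replace $B_0,A_0$ by $|v_0|,|u_0|$. Lemma \ref{sign:lemma} then gives $u=v=0$, a contradiction.
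\end{proof}

We use $F_0$ to identify $M$ with $(Y\setminus Z)/E$. The exterior $M^*$ is the part where $p_k^2+q_k^2\geq\delta$ for all $k$.

\section{The hyperbolic structure}\label{hyp:section}

We prove Theorem \ref{main:teo}-(2) by comparing two polytopes. The facets of both are labelled by the edges of the complete graph $K$ on $\Z/5$. The \emph{colour} of the edge $ij$ is its midpoint $(i+j)/2\in\Z/5$. The edges of colour $k$ are
$$r_k=\{k-2,k+2\},\qquad s_k=\{k-1,k+1\},$$
and they are disjoint. To \emph{mirror} a polytope with coloured facets is to take one copy for each element of $E$, and to glue copies that differ by the $k$-th sign change along their facets of colour $k$.

\subsection{The product of pentagons}\label{product:subsection}
By uniformisation, the metric that $\Sigma_j$ inherits from $\R^5$ is conformal to a unique hyperbolic one. This is invariant under sign changes, so the tiles become right-angled hyperbolic pentagons. Using the Klein model we view $D=\{p,q\geq0\}\subset Y$ as a convex polytope. Label its facets $p_k=0$ and $q_k=0$ by $r_k$ and $s_k$. Then $M=(Y\setminus Z)/E$ is obtained by mirroring $D$ with the five disjoint squares $D\cap Z_k$ removed.

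Two facets of different colours meet if and only if their edges share a vertex. Indeed, both conditions hold for $r_k,r_l$ when $l=k\pm1$, for $s_k,s_l$ when $l=k\pm2$, and for $r_k,s_l$ whenever $l\neq k$.

Truncate the five squares to get a simple polytope $D^*$. It has this description.
\begin{itemize}
\item[(a)] There are five new facets, which are disjoint cubes. The $i$-th meets the six facets whose edges avoid $i$, and its opposite faces correspond to disjoint edges.
\item[(b)] There are five vertices outside the cubes. The $i$-th lies in the four facets whose edges contain $i$.
\end{itemize}
In (a), the opposite pairs for $i=0$ are $(r_0,s_0)$, $(r_1,r_4)$, $(s_2,s_3)$, that is $(23,14)$, $(34,12)$, $(13,24)$. For (b), note that $25-20$ vertices of $D$ survive, and that four pairwise adjacent edges of $K$ have a common vertex.

\subsection{The hyperbolic polytope}
In the Klein model of $\HH^4$, let $P$ be defined by
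$$v_i\geq0,\qquad v_k+v_l\leq1\qquad(1\leq i\leq4,\ 1\leq k<l\leq4).$$
Label the first inequality by the edge $0i$, and the second by the edge $ij$ with $\{i,j,k,l\}=\{1,2,3,4\}$. The normal vectors in $\R^{4,1}$ are $(-e_i;0)$ and $(e_k+e_l;1)$. They are integral and have norm $1$, and adjacent edges have orthogonal normals.

In the homogeneous coordinates $y_0=\frac12(v_1+\cdots+v_4-1)$ and $y_i=v_i-y_0$, the inequality labelled by any edge $ij$ becomes $y_i+y_j\geq0$. If some $y_i<0$, equality can hold only for edges at $i$. Otherwise it holds for the edges with $y_i=y_j=0$. So the vertices are $y\propto\one-2e_i$ and $y\propto e_i$.

The vertices of the first kind are $v=0$ and the permutations of $(0,\frac12,\frac12,\frac12)$. They lie in $\HH^4$ and satisfy (b). Those of the second kind are $v=(\frac12,\frac12,\frac12,\frac12)$ and the permutations of $(1,0,0,0)$. They are ideal, and they are the only points where facets with disjoint edges meet. Their links are cubes as in (a): at $y=e_0$, on the slice $y_1+\cdots+y_4=1$, the six inequalities read $0\leq y_1+y_j\leq1$ for $j=2,3,4$.

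Thus $P$ is right-angled and has finite volume. Its reflection group $R$ consists of integral matrices. By Poincar\'e's theorem, $R$ is presented by ten involutions, still called $r_k,s_k$, that commute when their edges are adjacent. Let $\Gamma$ be the kernel of the map $R\to E$ sending $r_k$ and $s_k$ to the $k$-th sign change. It preserves orientation, and it acts freely because the facets through a point have distinct colours. The manifold $\HH^4/\Gamma$ is obtained by mirroring $P$.

\subsection{Comparison}
Truncating the ideal vertices of $P$ gives a simple polytope $P^*$ that satisfies (a) and (b). These conditions list all the vertices and the facets containing them, so $P^*$ and $D^*$ are combinatorially equivalent, with the same labels. To pass to the smooth category we use a general fact \cite[Corollary 5.3]{W}, \cite[Section 1]{D}: \emph{combinatorially equivalent simple polytopes are diffeomorphic as manifolds with corners, face by face, and so are the associated reflection orbifolds}.

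The pieces cut off by our truncations are collars on the cubes. So $P$ is diffeomorphic to $D\setminus Z$, and by mirroring we get $\HH^4/\Gamma\cong M$. This proves (2).

\section{Geometric properties of $L$}\label{geom:section}

This section contains the proofs of points (3), (4), (7), (9) and of the first half of (1).

\subsection{Symmetries}
The group $G$ has order $32\cdot20=640$ and preserves $L$. It is transitive on components and on pairs of components, and hence also on their complements. This proves (3).

\subsection{The double branched covering}
The group $E^+<E$ of even sign changes acts freely on $Y$, preserving the hyperbolic metrics of Section \ref{product:subsection}. So $W=Y/E^+$ has geometry $\HH^2\times\HH^2$. By Propositions \ref{map:prop} and \ref{tube:prop}, the manifold $W$ is a double covering of $M^*$, non-trivial on each meridian, with the lifted meridians filled by the discs of $N_k/E^+\cong D^2\times T_k$. So it is the double branched covering. This proves (4).

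\subsection{Circle-valued Morse functions}
The angles $\theta_k=\arg(p_k+\sqrt{-1}\,q_k)^2$ are $E$-invariant, and so they define a map
$$\Theta=(\theta_0,\ldots,\theta_4)\colon M\longrightarrow(\R/2\pi\Z)^5,\qquad d\theta_k=2\,\frac{p_k\,dq_k-q_k\,dp_k}{p_k^2+q_k^2}.$$

\begin{prop}
The map $\Theta$ is an immersion, and $F_1$ is a unit normal field along it.
\end{prop}
\begin{proof}
A vector in the kernel of $d\Theta$ satisfies $q\dot p=p\dot q$, and hence $B(p\dot p)+A(-q\dot q)=0$. Lemma \ref{sign:lemma} gives $p\dot p=q\dot q=0$. So each $(\dot p_k,\dot q_k)$ is both parallel and orthogonal to $(p_k,q_k)\neq0$, and vanishes. Next,
$$\sum_kp_kq_k(p_k^2+q_k^2)\,d\theta_k=\langle A,dB\rangle-\langle B,dA\rangle=0,$$
because $A\perp V_2$ and $B\perp V_1$.
\end{proof}

The angle $\theta_k$ has degree one on the $k$-th meridian, suitably oriented, and extends over the other tori. So $f=\sum n_k\theta_k$ represents the class $n$. Suppose that all $n_k\neq0$.

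The critical points of $f$ are the solutions of $F_1=\pm n/|n|$. By Proposition \ref{map:prop} there are exactly two in $Y/E$. Both lie in $M$, since $F_1(Z)$ is contained in the coordinate hyperplanes. The Hessian at these points is $\mp|n|\langle dF_1,d\Theta\rangle$. It is non-degenerate because $dF_1$ and $d\Theta$ are both isomorphisms onto $n^\perp$.

The field that rotates the discs of $N_k$ is tangent to $\partial N_k$. There $d\theta_k$ takes the value $2$ on it, while the other $d\theta_l$, which are smooth on $N_k$, take values $O(\sqrt\delta)$. So for small $\delta$ the map $f$ is a submersion on $\partial M^*$, and it is a perfect Morse function on $M^*$.

Conversely, suppose that $n_k=0$. Then $f$ extends continuously over the tubular neighbourhood of $T_k$. It is null-homotopic there: for each $l\neq k$, one of $p_l,q_l$ has constant sign on a component of $Z_k$. So any map in the class $n$ lifts to a real function on the $k$-th boundary component, and is not a submersion on it. This proves (7).

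\subsection{Perfect position}
On the product of circles $T_i^0$, the height $x_0+\cdots+x_4$ equals $\cos\alpha+\cos\beta$ in suitable angular coordinates. This is a Morse function with one minimum, two saddles and one maximum. The embeddings \eqref{torus:eqn} are smooth in $\varepsilon$, so the same holds on $T_i^\varepsilon$ for small $\varepsilon>0$. Proposition \ref{link:prop} now gives (9).

\subsection{Two components}
By symmetry it suffices to consider $T_0\cup T_1$. Letting $\varepsilon\to0$ shows that $T_i$ cuts the sphere $x_i=0$ into two solid tori. In the 2-sphere $x_0=x_1=0$, the region $x_2^2\geq x_4^2$ is connected, and it misses $T_0$ by \eqref{apart:eqn}. So it misses one of the solid tori bounded by $T_0$. Similarly, the region $x_4^2\geq x_2^2$ misses a solid torus bounded by $T_1$. These two solid tori could meet only in the 2-sphere, which the two regions cover. Hence they are disjoint.

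Tori bounding disjoint solid tori form a trivial link \cite{HK}. Indeed, a solid torus can be shrunk towards its core, and is then determined up to isotopy by the core and a unit normal field. Circles in $S^4$ neither knot nor link, and all such fields are homotopic since $\pi_1(S^2)=0$.

\section{The fundamental group}\label{group:section}

We find the presentation (5), and deduce from it the rest of Theorem \ref{main:teo}.

\subsection{The presentation}
We have $\pi_1(M)=\Gamma<R$. The element $g_k=s_kr_k$ is represented by a half-turn around $Z_k$, so it is a meridian. The commutation rules in $R$ give
\begin{equation}\label{comm:eqn}
[g_k,g_l]=(s_ks_l)^2\ \text{ if }l=k\pm1,\qquad
[g_k^{-1},g_l^{-1}]=(r_kr_l)^2\ \text{ if }l=k\pm2.
\end{equation}
The stabiliser in $R$ of the ideal vertex $y=e_0$ is the product of infinite dihedral groups $\langle r_0,s_0\rangle\times\langle s_2,s_3\rangle\times\langle r_1,r_4\rangle$. It meets $\Gamma$ in a copy of $\Z^3$ with basis $g_0$, $(s_2s_3)^2$, $(r_1r_4)^2$. By \eqref{comm:eqn}, the peripheral subgroups are as stated.

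For the relators we follow the strategy of \cite{M}, reading the descending links in $K$. The manifold $M$ deformation retracts onto the cube complex dual to its 32 copies of $P$. The vertices of this complex are the subsets $S\subset\Z/5$, and for $k\in S$ two edges labelled $r_k,s_k$ join $S$ to $S\setminus\{k\}$. We build the complex from the vertex $\emptyset$ in order of increasing $|S|$, adding each $S$ together with the cubes of which it is the largest vertex.

Each step attaches a cone over the descending link of $S$. Let $K_S$ be the graph formed by the edges of $K$ with colour in $S$. The simplices of the link are the sets of pairwise adjacent edges of $K_S$. Such a set either has a common vertex or is a triangle. So the link is homotopy equivalent to $K_S$ with its triangles filled in. By affine symmetry there is one case for each value of $|S|$.
\begin{itemize}
\item If $S=\{0\}$, then $K_S$ is two disjoint edges. We add the generator $g_0$.
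\item If $S=\{1,4\}$, then $K_S$ is the path $1,2,0,3,4$. The group is unchanged.
\item If $S=\{0,2,3\}$, then $K_S$ is the square $1,3,2,4$ together with the triangle $1,0,4$. We add one relator, given by the square.
\item If $S\supset\{1,2,3,4\}$, then $0$ is joined to every other vertex. The link is simply connected and the group is unchanged.
\end{itemize}
In the third case the square has edges $r_0,s_2,s_0,s_3$. These labels span a torus in the cube complex, namely the product of the loops $s_0r_0$ and $(s_2s_3)^2$ based at $\emptyset$. Its largest vertex $S$ lies on neither loop, and the square is the link of $S$ in this torus. So the relator is $[g_0,(s_2s_3)^2]$. In the same way $S=\{0,1,4\}$ gives $[g_0,(r_1r_4)^2]$. The ten triples are the shifts of these two, and \eqref{comm:eqn} completes the proof of (5).

\subsection{Three components}
Killing $g_0$ and $g_1$ shows that the complement of $T_2\cup T_3\cup T_4$ has group $\langle g_2,g_3,g_4\mid[g_3,[g_4^{-1},g_2^{-1}]]\rangle$. This is a proper quotient of the free group of rank three. Finitely generated free groups are Hopfian, so it is not free of rank three, as the group of a trivial link would be. With (3), this completes the proof of (1).

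\subsection{The Alexander ideal}
The ideal is generated by the $4\times4$ minors of the abelianised Fox matrix. Set $w_i=t_i-1$. There is one relator for each edge $ij$ of $K$. It has the form $[g_k,\gamma]$, where $k$ is the colour of $ij$ and $\gamma$ is conjugate to $[g_i,g_j]^{\pm1}$. Up to a unit, its row is therefore
$$w_k(w_ie_j-w_je_i)=w_iw_jw_k\Big(\frac{e_j}{w_j}-\frac{e_i}{w_i}\Big).$$
So the matrix is the incidence matrix of $K$ with rescaled rows and columns. A $4\times4$ minor of the incidence matrix is $\pm1$ if its rows form a spanning tree, and $0$ otherwise.

For an edge $e$ of $K$, let $e^*$ be the other edge of the same colour. The endpoints and the colour of $e$ are the three vertices outside $e^*$. So the minor given by a spanning tree $\mathcal T$ and an omitted column $\rho$ is a unit times $\prod w_i^{a_i}$, where
$$a=3\cdot\one-d+e_\rho$$
and $d$ is the vector of degrees of the graph $\mathcal T^*$. We determine which vectors $a$ occur.

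The involution $*$ exchanges the four edges at $0$ with the 4-cycle $Q$ of edges joining $\pm1$ to $\pm2$. A tree cannot contain $Q$, so $d_0\leq3$, and likewise every $d_i\leq3$. Hence $0\leq a_i\leq4$, and $\sum a_i=15-8+1=8$.

We have $d_0=3$ exactly when $\mathcal T$ consists of three edges of $Q$ and one edge at $0$. All such choices are trees. Then $\mathcal T^*$ consists of the edges at $0$ other than some $0j$, and of an edge $\{-k,-l\}$ of $Q$. We obtain all the vectors
\begin{equation}\label{exp:eqn}
a=\one-e_0+e_k+e_l+e_j+e_\rho,\qquad k=\pm1,\quad l=\pm2,\quad j\neq0.
\end{equation}
Now $a_0=0$ means that $d_0=3$ and $\rho\neq0$. In that case \eqref{exp:eqn} lists precisely the vectors of sum 8 with $a_0=0$, with all other entries positive, and with $(a_1,a_4),(a_2,a_3)\neq(1,1)$. By cyclic symmetry this settles the vectors that have a zero entry.

A positive vector of sum 8 has the form $\one+e_k+e_l+e_j$, and we must show that all of these occur. If $k\neq l$, shift the indices so that $0$ is none of $k$, $l$, $j$, $(k+l)/2$. Then $k\neq\pm l$, and \eqref{exp:eqn} with $\rho=0$ gives the vector. Up to a shift, the only vector left is $\one+3e_0$. It comes from the tree of all edges at $0$, with $\rho=0$.

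Finally, each prime $w_i$ is missing from some generator, so the greatest common divisor is $1$. This proves (6).

\subsection{Dehn surgery}
By (5), the curves $[g_{i+2},g_{i+3}]$ are primitive in the boundary tori and null-homologous in $M$. Filling them adds the five relators $[g_i,g_{i+1}]$. These imply the ten relators in (5), since $g_i$ now commutes with $g_{i\pm1}$. So the group is the one stated in (8). It is not abelian, as it maps onto the free group on $g_0,g_2$.

Any Dehn surgery on $L$ gives a closed orientable manifold $X$ with $\chi(X)=2$. Kirk and Livingston \cite[Theorem 1]{KL} showed that $\pi_1(X)=\Z^5$ forces $\chi(X)\geq6$. We recall the part of their argument that we need.

Suppose that $\pi_1(X)=\Z^5$. Then $b_2(X)=10$. Write $H=H^1(X,\R)$. The cup product $\Lambda^2H=H^2(\Z^5,\R)\to H^2(X,\R)$ is injective by Hopf's theorem, and hence bijective. Evaluation on $[X]$ is a linear form on $\Lambda^4H$. As $\dim H=5$, this form vanishes on $\xi\wedge\Lambda^3H$ for some $\xi\neq0$. For $\eta$ independent of $\xi$, the non-zero class $\xi\wedge\eta$ then pairs trivially with all of $H^2(X,\R)$. This contradicts Poincar\'e duality, and ends the proof of Theorem \ref{main:teo}.

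\end{document}
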